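\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\polylog}{polylog}

\title{Edge-disjoint cycles with the same vertex set via random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti, Janzer, Methuku and Montgomery proved that $n\cdot\polylog(n)$ edges force an $n$-vertex graph to contain $k$ edge-disjoint cycles on a common vertex set. This answered a 1975 question of Erd\H{o}s up to a polylogarithmic factor. We give a short proof of their theorem, which constructs no absorbers, switches or sorting networks and does not pass to a regular subgraph.

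Each cycle routes a uniformly random permutation through its own part of the graph, and the other cycles cover exactly the vertices that it used there. The rest of the cycle is then independent of this permutation, and a second moment calculation shows that the pieces can be closed up.
\end{abstract}

\section{Introduction}

Many configurations of cycles are forced by a linear number of edges. For instance, Bollob\'as~\cite{Bol} showed this for two edge-disjoint cycles $C_1,C_2$ with $V(C_1)\subseteq V(C_2)$. Asking for equality of the vertex sets leads to a much harder question.

\begin{prob}[Erd\H{o}s~\cite{Erd}, 1975]
How many edges force an $n$-vertex graph to have two edge-disjoint cycles whose vertex sets coincide?
\end{prob}

Two such cycles form a $4$-regular graph, so a construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS} shows that $\Omega(n\log\log n)$ edges are needed. For a long time the only upper bounds came from Tur\'an numbers, first $O(n^{7/4})$~\cite{CES} and then $n^{3/2+o(1)}$~\cite{Jan}. In 2024, Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} proved the following theorem, with an unspecified absolute constant in place of $70$. Our purpose is to give a simpler proof of it.

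\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $c=c(k)$ with the following property. If a graph has $n\ge 2$ vertices and at least $cn(\log n)^{70}$ edges, then it has $k$ pairwise edge-disjoint cycles, all with the same vertex set.
\end{theorem}

The new idea is to use our freedom in choosing the common vertex set to make two parts of each cycle \emph{independent}. This replaces the gadgets on which the earlier arguments rely. The results we quote are general ones: Hall's theorem, the local lemma, Cheeger's inequality, scalar and matrix Chernoff bounds, the van der Waerden bound for permanents, and a counting formula of Boccara, whose short derivation is included.

\medskip
\textbf{Earlier proofs and related results.}
The proof in~\cite{CJMM} combines an iterative regularisation, a long analysis of random subsets of sublinear expanders, and absorbers arranged along a robustly matchable graph. Wang and Yu~\cite{WY} have recently found the exact order, $\Theta(k^2n\log\log n)$. They build their cycles from chains of switches, and their reduction uses Theorem~\ref{thm:main} as an input. Brada\v{c} and Janzer~\cite{BJ} used absorbers to prove that regular sublinear expanders of polylogarithmic degree are Hamiltonian if they are bipartite or far from bipartite. M\"uyesser~\cite{Mu} gave a shorter proof in the non-bipartite case, using matrix concentration, matchings between random layers, and a `Hamilton router' assembled from comparators.

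The shortest route to Theorem~\ref{thm:main} suggested by this literature is, as far as we know, to combine the weighted expander of~\cite[Lemma~3.2]{WY} with a weighted bipartite version of~\cite{Mu}. Our proof shares the layers and the matrix inequality with that route. It has no packing of short cycles, no comparators and no router. It also works directly with an irregular expander.

Several of our steps adapt known ideas. Joining matchings between random layers into paths appears in~\cite{KMS,CJMM,Mu}. Lemma~\ref{lem:sample} is a non-uniform version of a sampling lemma which M\"uyesser~\cite{Mu} credits to Ferber, Han, Mao and Vershynin~\cite{FHMV}, and is proved in the same way. Our sampling probabilities and weights do in one step what the regularisation in~\cite{CJMM} does gradually. The expander is found by an extremal choice in the tradition of Koml\'os and Szemer\'edi~\cite{KS}. Connecting pairs by conditioned random walks follows~\cite{BFU,BJ}. The second moment method for Hamilton cycles is familiar from random regular graphs~\cite{RW}, and other results on completing a random permutation to a Hamilton cycle appear in~\cite{DK,TSP}. We have not seen the independence argument of Subsection~\ref{sec:full} elsewhere.

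\medskip
\textbf{Organisation.} Section~\ref{sec:sketch} explains the argument and states the main lemma, which is proved in Section~\ref{sec:perm}. Our tools are collected in Sections~\ref{sec:tools} and~\ref{sec:aux}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, using a connecting lemma proved in Section~\ref{sec:connect}. Section~\ref{sec:remarks} has some final remarks. The appendices contain the extraction of the expander and the derivation of Boccara's formula.

\medskip
\textbf{Notation.} We write $\log$ for $\log_2$, and $x=(1\pm\eps)a$ for $|x-a|\le\eps a$. The singular values of a matrix $P$ are $s_1(P)\ge s_2(P)\ge\dots$, and $\|P\|=s_1(P)$. Its submatrix with rows $U$ and columns $V$ is $P[U,V]$. A permutation is \emph{cyclic} if it has exactly one cycle. Throughout, $k$ is fixed, $n$ is sufficiently large in terms of $k$, and
\[
\ell=\lceil\log n\rceil,\qquad \gamma=\ell^{-5},\qquad \eps=\ell^{-11},\qquad L=2\ell^7 .
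\]

\section{Proof sketch}\label{sec:sketch}

\subsection{A simplified problem: one cycle}

Take two sets $X,Y$ of $m$ vertices in an expander. There are two standard ways to join them by $m$ disjoint paths. We can prescribe a bijection $\pi:X\to Y$ and join each $x$ to $\pi(x)$ through a much larger reservoir. This gives a \emph{linkage}, whose vertex set we do not control. Alternatively, we can prescribe the vertex set, split it into layers of size $m$, and take perfect matchings between consecutive layers. This gives a \emph{cover}, which induces a bijection $\sigma:Y\to X$ that we do not control.

A linkage and a cover with disjoint interiors form one cycle exactly when $\sigma\pi$ is cyclic. If the cycle has to span a given set, the choices are circular: $\pi$ must fit $\sigma$, while $\sigma$ depends on the vertices that the linkage leaves unused. Absorbers and routers are devices for breaking this circle.

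\subsection{The full problem: independence}\label{sec:full}

In Theorem~\ref{thm:main} the vertex set is not given. We give the $i$-th cycle its own reservoir and an independent, uniformly random bijection $\pi_i$. Let $Q_i$ be the interior of its linkage. We throw away all other reservoir vertices, so the common vertex set is a fixed set together with $Q_1,\dots,Q_k$.

The cover of the $i$-th cycle must then deal with the fixed set and the sets $Q_j$ with $j\ne i$. \emph{None of these depends on $\pi_i$.} Hence $\sigma\pi_i$ is a uniformly random permutation, and it is cyclic with probability $1/m$. This is too small for a union bound over $i$. However, we are free to vary one matching of the cover, and this raises the probability to nearly $1$.

\begin{lemma}[Closing lemma]\label{lem:perm}
Let $F$ be an $r$-regular bipartite graph with parts $X$ and $Y$, and let $\pi:X\to Y$ be a uniformly random bijection. Then, with probability tending to $1$ as $r\to\infty$, uniformly in $F$, there is a perfect matching $\sigma:Y\to X$ of $F$ such that $\sigma\pi$ is cyclic.
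\end{lemma}

\subsection{Detailed outline}

\begin{enumerate}[(a),itemsep=1pt]
\item Find a bipartite expander, and weight its edges so that random sets look regular (Lemma~\ref{lem:expander}).
\item Choose $X$, $Y$, the layers and $k$ reservoirs at random (Lemma~\ref{lem:sample}).
\item For each $i$, route $\pi_i$ through the $i$-th reservoir (Lemma~\ref{lem:connect}), and spread $Q_i$ thinly over the layers.
\item For each $i$, find perfect matchings between the layers with $Q_i$ left out (Lemma~\ref{lem:match}). Different cycles visit the layers in different orders, which keeps them edge-disjoint.
\item Choose the last matching of each cycle by Lemma~\ref{lem:perm}.
\end{enumerate}

\section{Key lemmas and tools}\label{sec:tools}

\subsection{A weighted expander}

The following lemma is proved in Appendix~\ref{app:expander}. There, $\mu$ is the stationary measure on each side of a bipartite expander $H$, and $W(u,v)=e(H)/(d_H(u)d_H(v))$ on its edges.

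\begin{lemma}\label{lem:expander}
Let $G$ be an $n$-vertex graph with average degree at least $\ell^{70}$. Then there are disjoint sets $A,B\subseteq V(G)$, a number $N\ge\ell^{65}$, probability measures on $A$ and on $B$ (both denoted by $\mu$), and a non-negative $A\times B$ matrix $W$ supported on edges of $G$, such that the following hold for all $u\in A$ and $v\in B$.
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=1pt]
\item\label{W1} $\mu(u),\mu(v)\le1/N$ and $W(u,v)\le w:=N/\ell^{65}$.
\item\label{W2} $\sum_{v'\in B}W(u,v')\mu(v')=\sum_{u'\in A}\mu(u')W(u',v)=1$.
\item\label{W3} The matrix $K$ with entries $\sqrt{\mu(u)\mu(v)}\,(W(u,v)-1)$ has norm at most $1-2\gamma$.
\end{enumerate}
\end{lemma}

Whenever $G,A,B,N,\mu,W,w$ appear below, they are as in this lemma. We extend $W$ symmetrically, with value $0$ within each side, and put $W(v,U)=\sum_{u\in U}W(v,u)$.

\begin{defn}
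A subset $U$ of one side is \emph{$a$-uniform} if $|U|=(1\pm\eps)a$ and $W(v,U)=(1\pm\eps)a$ for every $v$ on the other side. An $a$-uniform set $U$ and a $b$-uniform set $V$ on opposite sides form a \emph{good pair} if $s_2(W[U,V])\le(1-\gamma)\sqrt{ab}$.
\end{defn}

\subsection{Connecting prescribed pairs}

The next lemma supplies the linkages. It is proved in Section~\ref{sec:connect}.

\begin{lemma}\label{lem:connect}
Let $X\subseteq A$ and $Y\subseteq B$ have size $m\ge1$, with $W(v,X),W(v,Y)\le2m$ for every $v$. Let $M=\ell^8m$. Let $Z_1,\dots,Z_L$ be disjoint $M$-uniform sets outside $X\cup Y$, lying alternately in $B$ and $A$, such that consecutive sets form good pairs. Then, for every bijection $\pi:X\to Y$, there are $m$ vertex-disjoint paths in $G$ of the form $xz_1\dots z_L\pi(x)$, with $x\in X$ and $z_s\in Z_s$.
\end{lemma}

\subsection{Singular values}

Put $\kappa(P)=s_1(P)s_2(P)$, which is the norm of the exterior square of $P$. We need three textbook facts (see~\cite{HJ}).
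\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item\label{S1} A non-negative matrix with row sums at most $a$ and column sums at most $b$ has norm at most $\sqrt{ab}$.
\item\label{S2} $s_i(P)\le s_i(P')+\|P-P'\|$ for each $i$.
\item\label{S3} $\kappa(PP')\le\kappa(P)\kappa(P')$. If $x_1,x_2$ and $y_1,y_2$ are orthonormal pairs, then $|\det(x_i\tr Py_j)_{i,j\le2}|\le\kappa(P)$.
\end{enumerate}

\subsection{Matchings and permutations}

By the theorem of Egorychev~\cite{Ego} and Falikman~\cite{Fal} (van der Waerden's conjecture), an $r$-regular bipartite graph with parts of size $m$ has at least $r^mm!/m^m\ge(r/\ee)^m$ perfect matchings. We also use the following formula (see also Stanley~\cite{Sta} and Appendix~\ref{app:boccara}).

\begin{lemma}[Boccara~\cite{Boc}]\label{lem:boccara}
Let $\tau\in S_m$ have cycle lengths $c_1,\dots,c_h$, including fixed points. If $\alpha\in S_m$ is uniformly random, then the probability that $\alpha$ and $\tau\alpha$ are both cyclic is
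\[
g(\tau)=\frac1m\int_0^1\prod_{j=1}^h\big(x^{c_j}-(x-1)^{c_j}\big)\,dx .
\]
\end{lemma}

\subsection{Probabilistic inequalities}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $0<\delta\le1$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item If $S$ is a sum of independent variables in $[0,R]$ and $\E S=\lambda$, then $\P(|S-\lambda|>\delta\lambda)\le2\ee^{-\delta^2\lambda/(3R)}$.
\item \textup{(Hoeffding~\cite{Hoe})} If $S$ is the sum of a sample without replacement from a list of numbers in $[0,R]$, and $\E S\le\lambda$, then $\P(S>2\lambda)\le\ee^{-\lambda/(3R)}$.
\item \textup{(Tropp~\cite[Theorem~1.1]{Tro})} If $S$ is a sum of independent positive semidefinite matrices of order at most $n$ and norm at most $R$, and $\|\E S\|\le\lambda$, then $\P(\|S\|>(1+\delta)\lambda)\le n\ee^{-\delta^2\lambda/(3R)}$.
\end{enumerate}
\end{lemma}

In (iii), the case $\|\E S\|<\lambda$ reduces to the case of equality by adding deterministic multiples of the identity. We use the Lov\'asz local lemma~\cite{AS} in the following form. Suppose that each event in a finite family is mutually independent of the events outside some subfamily, which contains it and whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.

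\section{Closing a random bijection into a cycle}\label{sec:perm}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Let $m=|X|=|Y|\ge r$. In this proof, $o(1)$ refers to $r\to\infty$. Let $\sigma,\sigma'$ be independent uniformly random perfect matchings of $F$, and put $\tau=\sigma'\sigma^{-1}$. Let $f(\pi)=\P_\sigma(\sigma\pi\text{ is cyclic})$. For each fixed $\sigma$ the permutation $\sigma\pi$ is uniform, so
\[
\E f=1/m\qquad\text{and}\qquad\E f^2=\E\, g(\tau).
\]
Since $\P(f>0)\ge(\E f)^2/\E f^2$, it is enough to show that $m^2\,\E\, g(\tau)\le1+o(1)$.

Clearly $g(\tau)\le1/m$, and $g(\tau)=0$ if $\tau$ is odd. For $c\ge2$ and $0\le x\le 1$ we have
\[
|x^c-(x-1)^c|\le\big(x^2+(1-x)^2\big)^{c/2}\le\ee^{-cx(1-x)} .
\]
Fixed points contribute a factor $1$ in Lemma~\ref{lem:boccara}. So, if $\tau$ moves $s=(1-o(1))m$ points, then
\begin{equation}\label{eq:g}
m^2g(\tau)\le m\int_0^1\ee^{-sx(1-x)}\,dx=(2+o(1))\frac ms=2+o(1).
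\end{equation}

Let $\delta=4/\log r=o(1)$. Given $\sigma$, at most $2^mr^{(1-\delta)m}$ perfect matchings share $\delta m$ or more edges with it: choose the shared edges, and then a neighbour for each remaining vertex of $Y$. As $F$ has at least $(r/\ee)^m$ perfect matchings, $\tau$ has $\delta m$ or more fixed points with probability at most $(2\ee r^{-\delta})^m\le2^{-m}$.

Finally, identify $X$ with $Y$ arbitrarily in order to define signs. The biadjacency matrix of $F$ has rows of length $\sqrt r$, so its determinant is at most $r^{m/2}$ in absolute value, by Hadamard's inequality. Therefore $|\E\sgn\sigma|\le r^{m/2}(\ee/r)^m=o(1)$, and $\tau$ is even with probability $1/2+o(1)$. Together with \eqref{eq:g}, these estimates give
\[
m^2\,\E\, g(\tau)\le(1/2+o(1))(2+o(1))+m2^{-m}=1+o(1).\qedhere
\]
\end{proof}

\section{Further auxiliary lemmas}\label{sec:aux}

\subsection{Random sets form good pairs}

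For $a\le N$, an \emph{$a$-sample} of a side contains each of its vertices $v$ independently with probability $a\mu(v)$.

\begin{lemma}\label{lem:sample}
Let $N/\ell^{40}\le a,b\le N$. Let $U$ be an $a$-sample of $A$, and let $V$ be an independent $b$-sample of $B$. With probability at least $1-1/n$, the set $U$ is $a$-uniform, $V$ is $b$-uniform, and they form a good pair.
\end{lemma}

\begin{proof}
We have $w\ge1$ and $\eps^2a/w,\,\eps^2b/w\ge\ell^3$. Thus each of the $O(n)$ applications of Lemma~\ref{lem:chernoff} below, all with $\delta=\eps$, fails with probability $\ee^{-\Omega(\ell^3)}$. Uniformity follows from part~(i), \ref{W1} and \ref{W2}.

Let $D(u,v)=W(u,v)-1$ for $u\in A$ and $v\in B$. For $v\in B$, the vector $x_v=(\sqrt{\mu(u)}D(u,v))_{u\in A}$ satisfies $\|x_v\|^2\le\sum_u\mu(u)W(u,v)^2\le w$. Moreover, $\E\sum_{v\in V}x_vx_v\tr=bKK\tr$. By part~(iii) and \ref{W3}, we may assume that the matrix $K_V$ with columns $x_v$, $v\in V$, has $\|K_V\|^2\le(1+\eps)(1-2\gamma)^2b$.

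Fix such a $b$-uniform set $V$. For $u\in A$, the vector $y_u=(D(u,v))_{v\in V}$ satisfies $\|y_u\|^2\le wW(u,V)+|V|\le4wb$, and $\E\sum_{u\in U}y_uy_u\tr=aK_V\tr K_V$. By part~(iii) again, we may assume that
\[
\|D[U,V]\|^2\le(1+\eps)^2(1-2\gamma)^2ab\le(1-\gamma)^2ab .
\]
Since $W[U,V]-D[U,V]$ has rank one, the result follows from \ref{S2}.
\end{proof}

\subsection{Perfect matchings after adding a few vertices}

\begin{lemma}\label{lem:match}
Let $m\ge N/\ell^{29}$, and let $U_0\subseteq A$ and $V_0\subseteq B$ be a good pair of $(1-2\eps)m$-uniform sets. Let $U_0\subseteq U\subseteq A$ and $V_0\subseteq V\subseteq B$, where $|U|=|V|=m$ and $W(v,U\setminus U_0),W(v,V\setminus V_0)\le6\eps m$ for every $v$. Then, for every graph $T$ of maximum degree at most $2\ell$, there is a perfect matching in $G[U,V]$ with no edge in $T$.
\end{lemma}

\begin{proof}
Let $P$ be $W[U,V]/m$ with the entries on edges of $T$ set to zero. This removes at most $2\ell w/m\le\eps$ from each row and column, so all row and column sums of $P$ lie between $1-4\eps$ and $2$.

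Let $P_0$ be $W[U_0,V_0]/m$ padded with zeros. Then $s_1(P_0)\le1$ by \ref{S1}, and $s_2(P_0)\le1-\gamma$. Apply \ref{S1} separately to the rows outside $U_0$, the rest of the columns outside $V_0$, and the deleted entries. This gives $\|P-P_0\|\le2\sqrt{12\eps}+\eps=o(\gamma)$. Hence $\kappa(P)\le1-\gamma/2$, by \ref{S2}.

Suppose that the required matching does not exist. By Hall's theorem there are $I\subseteq U$ and $J\subseteq V$ with $P[I,J]=0$ and $|I|+|J|>m$. Put $I'=U\setminus I$ and $J'=V\setminus J$, so that $|J'|<|I|$ and $|I'|<|J|$. The entries of $P[I,J']$ sum to at least $(1-4\eps)|I|$, and those of $P[I',J]$ sum to at least $(1-4\eps)|J|$. In particular, all four sets are non-empty. Let $x_1,x_2,y_1,y_2$ be the indicator vectors of $I,I',J',J$, scaled to unit length. The matrix $(x_i\tr Py_j)$ is triangular, and both of its diagonal entries are at least $1-4\eps$. So \ref{S3} gives $\kappa(P)\ge(1-4\eps)^2>1-\gamma/2$, a contradiction.
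\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By taking $c$ large, we may assume that $n$ is large and that the graph $G$ has average degree at least $\ell^{70}$. Apply Lemma~\ref{lem:expander}, and put
\[
t=\ell^{27},\qquad q=\lfloor N/\ell^{48}\rfloor,\qquad m=\ell^{20}q,\qquad M=\ell^8m .
\]
Then $N/\ell^{29}\le m\le N/\ell^{28}$, $\ tq=Lm/2$ and $kq\le\eps m$.

\subsection{Choosing the layers and the reservoirs}

We will construct sets $X,A_1,\dots,A_t\subseteq A$ and $Y,B_1,\dots,B_t\subseteq B$. For each of these $2t+2$ sets, take two samples of its side: a $(1-2\eps)m$-sample, called its \emph{core}, and a $4\eps m$-sample, called its \emph{buffer}. For each $i\in[k]$, also take $M$-samples $Z_{i,1},\dots,Z_{i,L}$, alternately of $B$ and of $A$. These form the $i$-th \emph{reservoir}.

On each side the parameters of the samples add up to at most $2tm\le N$. By \ref{W1}, we can therefore make all the samples disjoint, by letting each vertex independently join at most one of them. Samples on opposite sides are independent, and there are at most $\ell^{28}$ samples in total. By Lemma~\ref{lem:sample}, we can fix an outcome in which every sample is uniform, with its own parameter, and any two on opposite sides form a good pair.

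Each core has at most $(1-\eps)m$ vertices, and together with its buffer it has at least $m$. By adding buffer vertices to the cores, we obtain our sets with
\[
|X|=|Y|=m,\qquad|A_s|=|B_s|=m-(k-1)q\quad(s\in[t]).
\]
Every vertex sends weight at most $5\eps m$ to each buffer, and so at most $2m$ to each of $X$ and $Y$.

\subsection{Constructing the linkages}

For every $i\in[k]$ and every bijection $\pi:X\to Y$, fix a family $\cL_i(\pi)$ of paths through the $i$-th reservoir as in Lemma~\ref{lem:connect}. Let $Q_i(\pi)$ be the set of their internal vertices. It has exactly $Lm/2=tq$ vertices on each side, and every vertex sends weight at most $LM=2\ell^{15}m$ to it.

Split each side of $Q_i(\pi)$ uniformly at random into $t$ parts of size $q$. The expected weight from a given vertex to a given part is at most $2\ell^{-12}m$. By Lemma~\ref{lem:chernoff}(ii), this weight exceeds $4\ell^{-12}m\le\eps m/k$ with probability at most $\ee^{-\ell^2}$. So we can fix partitions
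\[
Q_i(\pi)\cap A=\bigcup_{s\in[t]}A_{i,s}(\pi),\qquad Q_i(\pi)\cap B=\bigcup_{s\in[t]}B_{i,s}(\pi)
\]
into sets of size $q$, each receiving weight at most $\eps m/k$ from every vertex.

Everything so far is now fixed. Let $\pi_1,\dots,\pi_k:X\to Y$ be independent uniformly random bijections. The vertex set of our cycles will be
\[
S=X\cup Y\cup\bigcup_{s\in[t]}(A_s\cup B_s)\cup\bigcup_{j\in[k]}Q_j(\pi_j).
\]

\subsection{Covering the remaining vertices}

Fix $i\in[k]$. For $s\in[t]$, let
\[
A^i_s=A_s\cup\bigcup_{j\ne i}A_{j,s}(\pi_j),\qquad B^i_s=B_s\cup\bigcup_{j\ne i}B_{j,s}(\pi_j).
\]
Reading the subscripts modulo $t$, arrange these sets in the order
\begin{equation}\label{eq:order}
Y,\ A^i_{1+i},\ B^i_{1-i},\ A^i_{2+i},\ B^i_{2-i},\ \dots,\ A^i_{t+i},\ B^i_{t-i},\ X.
\end{equation}
The sets in \eqref{eq:order} partition $S\setminus Q_i(\pi_i)$. Each has size $m$, and every vertex sends weight at most $6\eps m$ to its part outside the core. So Lemma~\ref{lem:match} applies to any two consecutive sets.

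Let $T_i$ be the union of the linkages $\cL_j(\pi_j)$ with $j\ne i$, which has maximum degree at most $k$. Between any two consecutive sets in \eqref{eq:order}, except the last two, choose a perfect matching avoiding $T_i$. These matchings form $m$ disjoint paths from $Y$ to $B^i_{t-i}$. Between $B^i_{t-i}$ and $X$, choose $\ell$ edge-disjoint perfect matchings avoiding $T_i$, by applying Lemma~\ref{lem:match} repeatedly. Identify each vertex of $B^i_{t-i}$ with the start of its path. The last $\ell$ matchings then become an $\ell$-regular bipartite graph $F_i$ between $Y$ and $X$. Each perfect matching $\sigma:Y\to X$ of $F_i$ gives a \emph{cover}: $m$ disjoint paths in $G$ which join each $y$ to $\sigma(y)$ and together have vertex set $S\setminus Q_i(\pi_i)$.

The sets in \eqref{eq:order} and the graph $T_i$ are determined by $(\pi_j)_{j\ne i}$. We choose the matchings by a fixed rule from these data, so that \emph{$F_i$ is independent of $\pi_i$}.

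\subsection{Closing the $k$ cycles}

Condition on $(\pi_j)_{j\ne i}$ and apply Lemma~\ref{lem:perm} with $r=\ell$. With probability $1-o(1)$, the graph $F_i$ has a perfect matching $\sigma_i$ such that $\sigma_i\pi_i$ is cyclic. By a union bound, there is an outcome in which this holds for all $i\in[k]$. The cover given by $\sigma_i$ and the linkage $\cL_i(\pi_i)$ then form a cycle $C_i$ with vertex set $S$.

It remains to check that $C_i$ and $C_j$ are edge-disjoint for $i\ne j$. Their linkages use different reservoirs, and the cover of each avoids the linkage of the other by construction. To compare the covers, note that a vertex lying in both $A^i_s$ and $A^j_{s'}$ has $s=s'$, and likewise in $B$. The $i$-th cover joins $A^i_s$ to $B^i_{s'}$ only if $s-s'\equiv2i$ or $2i+1\pmod t$. It joins $Y$ only to $A^i_{1+i}$, and $X$ only to $B^i_{t-i}$. As $t>2k+1$, no edge can lie in two covers. \qed

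\section{Connecting pairs of vertices through a reservoir}\label{sec:connect}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Put $Z_0=X$, $Z_{L+1}=Y$ and $P_s=W[Z_s,Z_{s+1}]/M$ for $0\le s\le L$. Consider paths which visit consecutive sets $Z_s$ in increasing order, and weight each by the product of the matrix entries along it. Let $p(u,v)$ be the total weight of such paths from $u$ to $v$. This is an entry of a product of consecutive matrices $P_s$.

Let $R$ be a product of at least $L/2$ consecutive matrices from $P_1,\dots,P_{L-1}$. Each factor has row and column sums $1\pm\eps$, and $\eps L=o(1)$. So $R$ has row and column sums $1+o(1)$, and its entries add up to $(1+o(1))M$. By \ref{S1} and \ref{S3}, all $u,u',v,v'$ satisfy
\[
|R(u,v)R(u',v')-R(u,v')R(u',v)|\le\kappa(R)\le\big((1+\eps)(1-\gamma)\big)^{L/2}=o(n^{-2}).
\]
Summing over $u'$ and $v'$ shows that $R(u,v)=(1+o(1))/M$. The rows of $P_0$ and the columns of $P_L$ sum to $1\pm\eps$, so this estimate persists when either or both are included in the product. Hence, for $x\in X$, $y\in Y$ and $z\in Z_s$ with $s\in[L]$, the value $(1+o(1))/M$ is taken by $p(x,y)$, by $p(z,y)$ if $s\le L/2$, and by $p(x,z)$ if $s>L/2$.

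For each $x\in X$ independently, choose a path $\Gamma_x$ from $x$ to $\pi(x)$ with probability proportional to its weight. The columns of $P_0$ sum to at most $2m/M$. So, for $z\in Z_s$ with $1\le s\le L/2$,
\[
\sum_{x\in X}\P(z\in\Gamma_x)=\sum_{x\in X}\frac{p(x,z)\,p(z,\pi(x))}{p(x,\pi(x))}=(1+o(1))\sum_{x\in X}p(x,z)\le\frac{3m}M .
\]
The same bound holds for $L/2<s\le L$, by arguing from $Y$ instead of $X$. Each path has $L$ internal vertices, so for every $x$,
\[
\sum_{x'\ne x}\P(\Gamma_x\text{ meets }\Gamma_{x'})\le\frac{3Lm}M\le\frac18 .
\]
The event that $\Gamma_x$ meets $\Gamma_{x'}$ is mutually independent of all such events involving neither $x$ nor $x'$. By the local lemma, the paths are pairwise disjoint with positive probability.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The argument depends on discarding the unused parts of the reservoirs. It therefore does not show that a prescribed graph is Hamiltonian, and it does not recover the theorems of~\cite{BJ,Mu}. Nor does it reach the sharp bound of Wang and Yu~\cite{WY}, although it gives a short proof of the polylogarithmic bound that their reduction quotes. We have not tried to optimise the exponent $70$.

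{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{Boc} G. Boccara, Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees, \emph{Discrete Math.} 29 (1980), 105--134.
\bibitem{Bol} B. Bollob\'as, Nested cycles in graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\bibitem{BJ} D. Brada\v{c} and O. Janzer, Hamiltonicity of regular sublinear expanders, arXiv:2605.15043.
\bibitem{BFU} A. Z. Broder, A. M. Frieze and E. Upfal, Static and dynamic path selection on expander graphs: a random walk approach, \emph{Random Structures Algorithms} 14 (1999), 87--109.
\bibitem{CJMM} D. Chakraborti, O. Janzer, A. Methuku and R. Montgomery, Edge-disjoint cycles with the same vertex set, arXiv:2404.07190.
\bibitem{CES} G. Chen, P. Erd\H{o}s and W. Staton, Proof of a conjecture of Bollob\'as on nested cycles, \emph{J. Combin. Theory Ser. B} 66 (1996), 38--43.
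\bibitem{Chu} F. R. K. Chung, \emph{Spectral Graph Theory}, American Mathematical Society, 1997.
\bibitem{DK} N. Dragani\'c and P. Keevash, P\'osa rotation through a random permutation, arXiv:2502.00489.
\bibitem{Ego} G. P. Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.
\bibitem{Erd} P. Erd\H{o}s, Problems and results in graph theory and combinatorial analysis, in \emph{Proceedings of the Fifth British Combinatorial Conference} (1975), 169--192.
\bibitem{TSP} Exact asymmetric TSP in polynomial expected time, preprint, arXiv:2612.33861.
\bibitem{Fal} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.
\bibitem{FHMV} A. Ferber, J. Han, D. Mao and R. Vershynin, Hamiltonicity of sparsely pseudorandom graphs, \emph{Combin. Probab. Comput.} (2025).
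\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1991.
\bibitem{Jan} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.
\bibitem{KMS} A. Kelmans, D. Mubayi and B. Sudakov, Asymptotically optimal tree-packings in regular graphs, \emph{Electron. J. Combin.} 8 (2001), R38.
\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.
\bibitem{Mu} A. M\"uyesser, Hamiltonicity of mildly pseudorandom regular graphs, arXiv:2609.35766.
\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.
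\bibitem{RW} R. W. Robinson and N. C. Wormald, Almost all regular graphs are Hamiltonian, \emph{Random Structures Algorithms} 5 (1994), 363--374.
\bibitem{Sta} R. P. Stanley, Factorization of permutations into $n$-cycles, \emph{Discrete Math.} 37 (1981), 255--262.
\bibitem{Tro} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\bibitem{WY} X. Wang and G. Yu, A solution to Erd\H{o}s's problem on edge-disjoint cycles, arXiv:2612.49783.
\end{thebibliography}
}

\appendix

\section{Finding a weighted expander}\label{app:expander}

We use Cheeger's inequality~\cite[Chapter~2]{Chu}. Let $H$ be a graph without isolated vertices. Suppose that, for every partition $V(H)=S_1\cup S_2$, the number of edges between the parts is at least $\rho\min_i\sum_{v\in S_i}d_H(v)$. Then the second largest eigenvalue of the normalised adjacency matrix of $H$ is at most $1-\rho^2/2$.

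\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Take a bipartite subgraph $G_0$ of $G$ with minimum degree at least $\ell^{70}/4$. Write $\omega(v)=d_{G_0}(v)$ and $\omega(S)=\sum_{v\in S}\omega(v)$. For some $\Delta\in\{2,4,\dots,2^\ell\}$, at least $e(G_0)/\ell$ edges $uv$ satisfy $\Delta/2<\max\{\omega(u),\omega(v)\}\le\Delta$. Let $G_1$ be the graph formed by these edges.

Put $\phi(S)=\omega(S)\log\omega(S)$, with $\phi(\emptyset)=0$. Choose a non-empty set $S\subseteq V(G_1)$ maximising $\rho=e(G_1[S])/\phi(S)$, and let $H=G_1[S]$. Since $\omega(V(G_1))\le2e(G_0)\le n^2$, comparison with $V(G_1)$ gives $\rho\ge1/(4\ell^2)$. By maximality, for every $v\in S$ and every partition $S=S_1\cup S_2$,
\begin{align*}
d_H(v)&\ge\rho\big(\phi(S)-\phi(S\setminus\{v\})\big)\ge\rho\,\omega(v),\\
e_H(S_1,S_2)&\ge\rho\big(\phi(S)-\phi(S_1)-\phi(S_2)\big)\ge\rho\min\{\omega(S_1),\omega(S_2)\}.
\end{align*}
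The first line shows that every edge $uv$ of $H$ has $d_H(u)d_H(v)\ge\rho^2(\Delta/2)(\ell^{70}/4)\ge\ell^{65}\Delta$. As $d_H(v)\le\omega(v)$, the second line shows that Cheeger's inequality applies to $H$, with $\rho^2/2\ge2\gamma$.

Let $A$ and $B$ be the parts of $H$. Put $N=e(H)/\Delta$ and $\mu(v)=d_H(v)/e(H)$. Let $W(u,v)=e(H)/(d_H(u)d_H(v))$ on the edges of $H$, and $W(u,v)=0$ elsewhere. Since $H$ has maximum degree at most $\Delta$, both \ref{W1} and \ref{W2} follow. Together they imply that $w\ge1$, that is, $N\ge\ell^{65}$. Finally, $\sqrt{\mu(u)\mu(v)}\,W(u,v)$ is the $(u,v)$ entry of the normalised biadjacency matrix of $H$, and $K$ is obtained from this matrix by removing its top singular pair. So $\|K\|$ is the second largest eigenvalue of the normalised adjacency matrix, which gives \ref{W3}.
\end{proof}

\section{Boccara's formula}\label{app:boccara}

For the reader's convenience we recall the standard derivation by characters (compare~\cite{Sta}).

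\begin{proof}[Proof of Lemma~\ref{lem:boccara}]
Let $\theta$ be the $(m-1)$-dimensional standard representation of $S_m$. For $0\le j\le m-1$, let $\chi_j$ be the character of its $j$-th exterior power. These characters are real, irreducible and distinct, and $\chi_j$ has degree $\binom{m-1}j$ (see~\cite[Lectures~3 and~4]{FH}). Now $\sum_j(-1)^j\chi_j(\alpha)=\det(I-\theta(\alpha))$, which equals $m$ if $\alpha$ is cyclic and $0$ otherwise. Schur orthogonality and the beta integral therefore give
\[
m^2g(\tau)=\sum_{j=0}^{m-1}\frac{\chi_j(\tau)}{\binom{m-1}j}=m\int_0^1\sum_{j=0}^{m-1}\chi_j(\tau)\,x^{m-1-j}(1-x)^j\,dx=m\int_0^1\det\big(xI+(1-x)\theta(\tau)\big)\,dx .
\]
The last determinant is unchanged if $\theta(\tau)$ is replaced by the permutation matrix of $\tau$, since the extra eigenvalue is $x+(1-x)=1$. A cycle of length $c$ then contributes the factor $x^c-(x-1)^c$.
\end{proof}

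\end{document}
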